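\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\gf}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Tc}{\mathcal T}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\mo}{mo}
\DeclareMathOperator{\bu}{bu}
\DeclareMathOperator{\si}{si}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
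\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Pipe dreams for the orthogonal and symplectic commuting varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The commuting variety of a Lie algebra consists of all pairs of its elements with zero bracket. For $\gl_n$, the degree of this variety is known to be a weighted count of generic pipe dreams. We solve the corresponding problem for the remaining classical Lie algebras. The degrees of the commuting varieties of $\so_N$ and $\spl_{2n}$ are expressed as sums of powers of two over colored pipe dreams in a triangle, and the same diagrams give their equivariant classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Commuting varieties and their degrees}
Let $\gf$ be a complex reductive Lie algebra of rank $n$. Its \emph{commuting variety} is the cone
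\[
\Cc(\gf)=\{(X,Y)\in\gf\times\gf\mid [X,Y]=0\},
\]
taken with the reduced structure. By a theorem of R.\,Richardson~\cite{Ric}, it is irreducible of dimension $\dim\gf+n$. The $\dim\gf$ quadratic equations thus cut out a variety of codimension only $\dim\gf-n$, and B\'ezout's theorem does not give its degree.

For $\gf=\gl_n$ the degrees are $1,3,31,1145,\dots$. A.\,Knutson~\cite{Knu} approached them by degenerating $\Cc(\gl_n)$ to a component of the \emph{lower-upper scheme}. J.\,de Gier and B.\,Nienhuis~\cite{dGN} noticed the same numbers in the ground state of the Brauer loop model. This was explained by P.\,Di Francesco and P.\,Zinn-Justin~\cite{DFZJ} and by Knutson and Zinn-Justin~\cite{KZJ07}, whose work computes the degrees by divided difference operators. Formulas without cancellations came later, in the papers of A.\,Garbali and Zinn-Justin~\cite{GZJ} and of Knutson and Zinn-Justin~\cite{KZJ24}. They express the degree as a sum of powers of two over configurations of lattice paths in a square, called \emph{generic pipe dreams}.

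\subsection{The orthogonal and symplectic Lie algebras}
We consider the problem of finding such formulas for the Lie algebras of types $B$, $C$, and $D$. The closest earlier work is that of A.\,Ponsaing and Zinn-Justin~\cite{PZJ}. They related the Brauer loop model with boundaries to schemes with a symplectic symmetry, including a variant of the commuting variety. The multidegrees there are governed by divided difference recurrences. To our knowledge, no positive combinatorial formula for the degree of $\Cc(\so_N)$ or $\Cc(\spl_{2n})$ has been given.

Two features distinguish these cases from type $A$. In the orthogonal case, the degeneration we use has many components, and all of them contribute to the degree. In the symplectic case it has one component, but the recurrences do not connect that component to a linear space, so they have no evident initial condition.

\subsection{Our results}
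Our pipe dreams are drawn in a triangle with $N$ rows. Pipes enter from the left, two pipes of each color, and travel up and to the right until they reach the hypotenuse. A square where pipes turn is a \emph{bump}. A cell of the hypotenuse where a pipe ends without meeting its partner is a \emph{sink}. The precise definitions are in Sec.~\ref{sec:pd}. Write $\bu(D)$ and $\si(D)$ for the numbers of bumps and sinks in a pipe dream $D$, and put $n=\lfloor N/2\rfloor$. We prove that
\[
\deg\Cc(\so_N)=\sum_{D}2^{\bu(D)-n},\qquad
\deg\Cc(\spl_{2n})=\sum_{D}2^{\bu(D)+\si(D)-n}.
\]
In the first sum the rows are matched into $n$ pairs in all possible ways, and sinks are forbidden. In the second sum the colors of the rows are $1,1,2,2,\dots,n,n$, and sinks are allowed. All exponents are nonnegative.

These formulas (Corollary~\ref{cor:degree}) are specializations of our main result, Theorem~\ref{thm:main}. It gives the class of $\Cc(\gf)$ equivariant with respect to a maximal torus and to the separate scalings of $X$ and $Y$. We also show that the sum over pipe dreams with one prescribed left boundary is itself the class of an explicit variety (Theorem~\ref{thm:EZ}).

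\subsection{Related constructions}
Several ideas of the proof come from earlier work. Degenerating the equation $[X,Y]=0$ to a triangularity condition is due to Knutson~\cite{Knu}. The geometric proof of exchange relations follows~\cite{DFZJ,KZJ07}. The weights of our squares are those of generic pipe dreams~\cite{KZJ24}, with one additional rule for two pipes of the same color. The use of a reflection equation together with the Yang--Baxter equation goes back to E.\,Sklyanin~\cite{Skl}, and G.\,Kuperberg~\cite{Kup} applied it to triangular domains. Ordinary pipe dreams in such domains were studied in~\cite{HMP}.

We work with the reduced variety throughout. We neither use nor prove that the equations $[X,Y]=0$ generate its ideal.

\subsection{Structure of the paper}
Sec.~\ref{sec:prelim} collects facts on equivariant classes and on pairs of bilinear forms. In Sec.~\ref{sec:pd} we define the pipe dreams, state the main theorem and compute examples. In Sec.~\ref{sec:rec} we find recurrences for their generating polynomials. In Sec.~\ref{sec:geom} we show that the classes of certain varieties satisfy the same recurrences and coincide with these polynomials. Sec.~\ref{sec:degen} contains the degeneration of the commuting variety and completes the proof.

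\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant classes}
Let a torus act linearly on a vector space. A stable closed subscheme $Y$ of pure dimension has an \emph{equivariant class}, or multidegree, $[Y]$. This is a homogeneous polynomial in the characters of the torus, of degree $\operatorname{codim}Y$. We use rational coefficients and put $[\varnothing]=0$. A function $f$ has \emph{weight} $\chi$ if $f(tv)=\chi(t)f(v)$. We need the following standard properties; see~\cite[Ch.~8]{MS}, \cite{AF}, and~\cite{KZJ07}.

\begin{itemize}
\item[(E1)] The class is the sum of the classes of the components, counted with multiplicities. It is constant in equivariant flat families. For the scaling action of weight $1$, it is the degree.
\item[(E2)] The class of a proper, generically transversal intersection is the product of the classes. Likewise, if functions of weights $\chi_1,\dots,\chi_r$ cut $Y$ in codimension $r$, generically transversally, then their zero set in $Y$ has class $\chi_1\cdots\chi_r[Y]$.
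\item[(E3)] If a point $p$ is fixed by a subtorus, then the restriction of $[Y]$ to this subtorus can be computed in any stable open neighborhood of $p$. In particular, it vanishes if $p\notin Y$.
\item[(E4)] Suppose that the torus is $T\times\CC^*$, where $T\subset\GL_N$ is the diagonal torus with characters $\xi_1,\dots,\xi_N$, and that the action extends to $\GL_N\times\CC^*$. Let $Y$ be irreducible and stable under the lower triangular group $\mathbf B$. Let $P_i$ be generated by $\mathbf B$ and the transposition $s_i=(i\leftrightarrow i+1)$. If $P_i\times^{\mathbf B}Y\to P_iY$ is birational, then
\[
[P_iY]=\partial_i[Y],\qquad\text{where}\quad \partial_if=\frac{f-s_if}{\xi_i-\xi_{i+1}}.
\]
If $P_iY=Y$, then $s_i[Y]=[Y]$.
\end{itemize}

\subsection{Pairs of symmetric and skew-symmetric matrices}
Fix a sign $\varepsilon=\pm1$. Let $V$ be the space of $N\times N$ matrices with $A^T=\varepsilon A$, and let
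\[
d=\dim V=N(N+\varepsilon)/2.
\]
The sign $\varepsilon=-1$ will correspond to $\so_N$, and $\varepsilon=1$ to $\spl_N$. The group $\GL_N$ acts on $V\times V$ by
\[
g\cdot(A,B)=(gAg^T,\ g^{-T}Bg^{-1}).
\]
We always write $M=AB$. Then $M^T=BA$, and $g$ replaces $M$ by $gMg^{-1}$. Denote by $U$ the group of lower unitriangular matrices.

\begin{lemma}\label{lem:dim}
For every $\mu\in\CC^N$, the pairs $(A,B)$ such that $M$ is lower triangular with diagonal $\mu$ form a set of dimension at most $d$.
\end{lemma}

\begin{proof}
The group $\mathbf B$ has finitely many orbits on $V$ (see~\cite{BC,Che}). The tangent space to the orbit of $A$ consists of the matrices $CA+AC^T$ with $C$ lower triangular. Since $\tr((CA+AC^T)B)=2\tr(CAB)$, its annihilator in $V$ consists of those $B$ for which $AB$ is strictly lower triangular. For fixed $A$, the matrices $B$ in the statement form a coset of this annihilator or the empty set. Hence each orbit contributes a set of dimension at most $d$.
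\end{proof}

\begin{lemma}\label{lem:blocks}
If $M$ is block diagonal and its blocks have disjoint spectra, then $A$ and $B$ are block diagonal. If $\varepsilon=-1$, then every nonzero eigenvalue of $M$ has even multiplicity, and $M$ is scalar on each generalized eigenspace of dimension two.
\end{lemma}

\begin{proof}
The first claim follows from $MA=AM^T$ and $BM=M^TB$. For the second, use the action of $\GL_N$ to make $M$ block diagonal with one block for each eigenvalue. If the eigenvalue is nonzero, the corresponding block of $A$ is invertible and skew-symmetric, so its size is even. The product of two skew-symmetric $2\times2$ matrices is scalar.
\end{proof}

We will also use a standard fact. A diagonalizable block lower triangular matrix is conjugate to its block diagonal part by a block lower triangular matrix with identity diagonal blocks.

\section{Construction of pipe dreams}\label{sec:pd}

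\subsection{Colored pipe dreams in a triangle}
The \emph{base} of size $N$ consists of the squares $(i,j)$, where $1\le j<i\le N$, and the triangles $(i,i)$, where $1\le i\le N$. We use matrix coordinates. A square has west, south, north, and east edges. A triangle has only a west edge and a south edge (see Fig.~\ref{fig:pd}).

\begin{definition}
Let $\lambda=(\lambda_1,\dots,\lambda_N)$ be a word of complex numbers. A \emph{pipe dream with boundary $\lambda$} is a labeling of the edges of the base with the following properties.
\begin{itemize}
\item The leftmost edge of row $i$ has label $\lambda_i$.
\item All edges on the bottom side have label $0$.
\item Each square is of one of the three kinds below, where $p\ne q$.
\end{itemize}
\[
\begin{array}{l|cccc|c}
&\text{west}&\text{south}&\text{north}&\text{east}&\text{weight at }(i,j)\\\hline
\text{cross}&p&q&q&p&\xi_i+\xi_j\\
\text{bump}&p&q&p&q&\hbar\\
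\text{monochrome}&p&p&p&p&\hbar-\xi_i-\xi_j
\end{array}
\]
A triangle is \emph{closed} if its two labels are equal, and is a \emph{sink} otherwise. The weight of the triangle $(i,i)$ depends on $\varepsilon$:
\[
\begin{array}{l|cc}
&\text{closed}&\text{sink}\\\hline
\varepsilon=-1&1&0\\
\varepsilon=1&\hbar-2\xi_i&\hbar
\end{array}
\]
The weight of a pipe dream is the product of the weights of its cells. The \emph{pipe dream polynomial} $Z_\lambda(\xi_1,\dots,\xi_N;\hbar)$ is the sum of the weights of all pipe dreams with boundary $\lambda$.
\end{definition}

We regard nonzero labels as colors of pipes and $0$ as the absence of a pipe. Note that $p$ or $q$ may be zero. Thus a single straight pipe is a cross, a single elbow is a bump, an empty square is monochrome, and an empty triangle is closed. The polynomial $Z_\lambda$ is homogeneous of degree $d$. It depends only on which letters of $\lambda$ are equal and which are zero.

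\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\foreach \i in {1,...,4}{
 \draw[gray] (0,-\i)--(\i,-\i);
 \draw[gray] (\i-1,1-\i)--(\i-1,-4);}
\draw[gray] (0,0)--(4,-4);
\draw[very thick,rounded corners] (0,-.5)--(.5,-1)--(0,-1.5);
\draw[very thick,dashed,rounded corners]
 (0,-3.5)--(.5,-3)--(.5,-2)--(1,-1.5)--(1.5,-2)--(1,-2.5)--(0,-2.5);
\node[left] at (0,-.5) {$1$}; \node[left] at (0,-1.5) {$1$};
\node[left] at (0,-2.5) {$2$}; \node[left] at (0,-3.5) {$2$};
\end{tikzpicture}
\caption{A pipe dream with boundary $1122$. It has three bumps, three monochrome squares, and no sinks.}\label{fig:pd}
\end{figure}

\subsection{The main theorem}
Let $n=\lfloor N/2\rfloor$. A \emph{matching} $\pi$ is a set of $n$ disjoint pairs in $\{1,\dots,N\}$. We identify it with a word by giving the pairs distinct nonzero colors and giving the unmatched element, if there is one, the label $0$. Put
\[
S(\pi)=\{k\in\{1,\dots,n\}\mid \{2k-1,2k\}\notin\pi\},\qquad \pi_0=\{\{1,2\},\dots,\{2n-1,2n\}\}.
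\]

Let $\gf$ be $\so_N$ or $\spl_N$. A maximal torus of the corresponding group acts on $\gf\times\gf$ by conjugation. Let $\pm z_1,\dots,\pm z_n$ be its nonzero weights on $\CC^N$. Two more copies of $\CC^*$ scale $X$ and $Y$, with weights $a$ and $b$.

\begin{theorem}\label{thm:main}
Put $\hbar=a+b$, $\xi_{2k-1}=a/2+z_k$, $\xi_{2k}=a/2-z_k$, and $\xi_N=a/2$ if $N$ is odd. Then
\begin{align*}
[\Cc(\so_N)]&=\hbar^{-n}\sum_{\pi}Z_\pi\prod_{k\in S(\pi)}\frac{\hbar}{\hbar+2z_k}&&(\varepsilon=-1),\\
[\Cc(\spl_{2n})]&=\hbar^{-n}Z_{\pi_0}&&(\varepsilon=1),
\end{align*}
where the sum runs over all matchings.
\end{theorem}

Let $\PD(\pi)$ be the set of pipe dreams with boundary $\pi$, and let $\PD_0(\pi)$ be the subset of those without sinks. Denote by $\cro$, $\mo$, $\bu$, and $\si$ the numbers of crosses, monochrome squares, bumps, and sinks.

\begin{corollary}\label{cor:degree}
The bidegrees of the commuting varieties are
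\begin{align*}
[\Cc(\so_N)]\big|_{z=0}&=\sum_\pi\sum_{D\in\PD_0(\pi)}a^{\cro(D)}\,b^{\mo(D)}\,(a+b)^{\bu(D)-n},\\
[\Cc(\spl_{2n})]\big|_{z=0}&=\sum_{D\in\PD(\pi_0)}a^{\cro(D)}\,b^{\mo(D)+2n-\si(D)}\,(a+b)^{\bu(D)+\si(D)-n}.
\end{align*}
All exponents are nonnegative. The degrees are obtained by setting $a=b=1$.
\end{corollary}

\begin{proof}
Set $z=0$ in Theorem~\ref{thm:main}. Only the exponent of $a+b$ needs comment. Suppose that a color $c$ is not the west label of any bump. Then $c$ never occurs on a horizontal edge, so both pipes of this color run straight into sinks with west label $c$. Thus each of the $n$ colors is the west label of a bump or of a sink.
\end{proof}

\subsection{Examples}

\begin{example}
For $\so_3$, each of the words $011$, $101$, $110$ has one pipe dream without sinks. They contribute $a^2$, $ab$, and $b^2$. For $\spl_2$, the only square is a cross or a bump, and the contributions are $a(a+b)$ and $b^2$. Both sums equal $a^2+ab+b^2$, the bidegree of the variety of pairs of proportional vectors in $\CC^3$.
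\end{example}

\begin{example}
For $\so_4$, the words $1122$, $1212$, $1221$ contribute $5$, $3$, and $1$ to the degree. The total $9=3^2$ agrees with the isomorphism $\so_4\cong\spl_2\oplus\spl_2$.
\end{example}

\begin{example}
The contributions of the fifteen matchings to $\deg\Cc(\so_5)$ are as follows:
\[
\begin{array}{cr|cr|cr|cr|cr}
01122&5&10122&21&11022&37&11202&21&11220&5\\
01212&3&10212&7&12012&3&12102&7&12120&3\\
01221&1&10221&1&12021&1&12201&1&12210&1
\end{array}
\]
Their sum is $117$. For $\spl_4$, cut the base between the second and the third rows. The two cut edges are labeled $00$, $20$, $02$, or $22$. At $a=b=1$ and $z=0$, the lower part has total weight $6$, $32$, $16$, $8$ in these four cases, and the upper part has total weight $6$, $8$, $8$, $6$. Hence
\[
\deg\Cc(\spl_4)=\tfrac14(36+256+128+48)=117,
\]
in agreement with $\so_5\cong\spl_4$.
\end{example}

\section{Recurrences for pipe dream polynomials}\label{sec:rec}

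\subsection{The Yang--Baxter and reflection equations}
Consider the vector space whose basis is the set of labels. Put $e_{pq}=1-2\delta_{pq}$, and define operators on its tensor square by
\[
\tau(p\otimes q)=e_{pq}\,q\otimes p,\qquad R(u)=\hbar+u\tau .
\]
The weights of the square $(i,j)$ are the matrix entries of $R(\xi_i+\xi_j)$, viewed as a map from west$\,\otimes\,$south to north$\,\otimes\,$east. A subscript $m$ will indicate the action on the tensor factors $m$ and $m+1$. We have $\tau^2=1$ and $\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2$. Expanding both sides gives the Yang--Baxter equation
\begin{equation}\label{eq:ybe}
R_1(u)R_2(u+v)R_1(v)=R_2(v)R_1(u+v)R_2(u).
\end{equation}

The weights of the triangle $(i,i)$ form the linear functional $\kappa_{\xi_i}$, where
\[
\kappa_x(pq)=\delta_{pq}\quad(\varepsilon=-1),\qquad \kappa_x(pq)=\hbar-2x\delta_{pq}\quad(\varepsilon=1).
\]

\begin{lemma}\label{lem:refl}
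For both values of $\varepsilon$,
\[
(\kappa_x\otimes\kappa_y)R_2(x+y)R_1(y-x)=(\kappa_y\otimes\kappa_x)R_2(x+y)R_3(y-x).
\]
\end{lemma}

\begin{proof}
On $p\otimes q\otimes r\otimes s$, each side is the sum of the three terms in its column:
\[
\begin{array}{l|l}
\text{left-hand side}&\text{right-hand side}\\\hline
\hbar(\hbar+(y-x)e_{pq})\,\kappa_x(pq)\kappa_y(rs)&\hbar(\hbar+(y-x)e_{rs})\,\kappa_y(pq)\kappa_x(rs)\\
\hbar(x+y)e_{qr}\,\kappa_x(pr)\kappa_y(qs)&\hbar(x+y)e_{qr}\,\kappa_y(pr)\kappa_x(qs)\\
(y^2-x^2)e_{pq}e_{pr}\,\kappa_x(qr)\kappa_y(ps)&(y^2-x^2)e_{qs}e_{rs}\,\kappa_x(qr)\kappa_y(ps)
\end{array}
\]
For $\varepsilon=-1$ the two entries in each row are equal.

For $\varepsilon=1$, the differences in the first two rows are $2\hbar^2(y^2-x^2)(\delta_{pq}-\delta_{rs})$ and $2\hbar^2(y^2-x^2)e_{qr}(\delta_{pr}-\delta_{qs})$. So we have to prove that
\[
2\hbar^2\bigl(\delta_{pq}-\delta_{rs}+e_{qr}(\delta_{pr}-\delta_{qs})\bigr)+(e_{pq}e_{pr}-e_{qs}e_{rs})\kappa_x(qr)\kappa_y(ps)=0.
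\]
If $q=r$, both summands vanish. If $q\ne r$, put $\theta=\delta_{pq}+\delta_{pr}-\delta_{qs}-\delta_{rs}$. The expression becomes $2\hbar\theta(\hbar-\kappa_y(ps))$. The factor $\theta$ vanishes if $p=s$, and the last factor vanishes if $p\ne s$.
\end{proof}

\begin{proposition}\label{prop:Zex}
If $\lambda_i=\lambda_{i+1}$, then $s_iZ_\lambda=Z_\lambda$. If $\lambda_i\ne\lambda_{i+1}$, then
\begin{equation}\label{eq:ex}
(\hbar+\xi_i-\xi_{i+1})\,\partial_iZ_\lambda=Z_\lambda+Z_{s_i\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
Put $x=\xi_i$ and $y=\xi_{i+1}$. Apply $R(y-x)$ to the left boundary of rows $i$ and $i+1$, and move this operator through the base.

In a column $j<i$, the two squares of these rows form the operator $R_1(x+\xi_j)R_2(y+\xi_j)$. By~\eqref{eq:ybe},
\[
R_1(x+\xi_j)R_2(y+\xi_j)R_1(y-x)=R_2(y-x)R_1(y+\xi_j)R_2(x+\xi_j).
\]
So $R(y-x)$ moves one column to the right, and $x$ and $y$ are interchanged behind it.

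It then reaches the three cells $(i,i)$, $(i+1,i)$, $(i+1,i+1)$. They form the functional $(\kappa_x\otimes\kappa_y)R_2(x+y)$ on their two west and two south boundary edges. Lemma~\ref{lem:refl} moves $R(y-x)$ to the south edges.

In a row $l>i+1$, the squares of columns $i$ and $i+1$ form $R_2(\xi_l+y)R_1(\xi_l+x)$, and
\[
R_1(y-x)R_2(\xi_l+y)R_1(\xi_l+x)=R_2(\xi_l+x)R_1(\xi_l+y)R_2(y-x).
\]
So the operator moves down to the bottom side, where it multiplies $0\otimes0$ by $\hbar+x-y$. We obtain
\begin{equation}\label{eq:ex2}
\hbar Z_\lambda+(\xi_{i+1}-\xi_i)\,e_{\lambda_i\lambda_{i+1}}Z_{s_i\lambda}=(\hbar+\xi_i-\xi_{i+1})\,s_iZ_\lambda,
\end{equation}
which is equivalent to the two assertions.
\end{proof}

\subsection{Removing the last rows}
For $k\in\{1,2\}$ and $N>k$, let $\lambda'$ consist of the first $N-k$ letters of $\lambda$, and let $\lambda''$ consist of the last $k$ letters. Polynomials indexed by $\lambda'$ are taken in the first $N-k$ variables $\xi_i$, and those indexed by $\lambda''$ in the last $k$. Put
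\[
\chi_1=\hbar-2\xi_N,\qquad \chi_2=\hbar-\xi_{N-1}-\xi_N .
\]

\begin{proposition}\label{prop:Zsp}
Suppose that $k=2$, or that $k=1$, $\varepsilon=1$, and $\lambda_N\ne0$. Then
\begin{equation}\label{eq:sp}
Z_\lambda\equiv Z_{\lambda'}Z_{\lambda''}\prod_{j\le N-k<l}(\xi_j+\xi_l)\pmod{\chi_k}.
\end{equation}
\end{proposition}

\begin{proof}
Let $k=1$. If the pipe in the last row turns, the last triangle is empty and has weight $\chi_1$. Otherwise all squares of the last row are crosses, which gives~\eqref{eq:sp}.

Let $k=2$, and put $x=\xi_{N-1}$, $y=\xi_N$. Let $p$ and $q$ be the labels entering column $N-1$ from the west in the last two rows. The last two columns have total weight $Z_{(p,q)}(x,y)$. We claim that this weight vanishes modulo $\chi_2$ if $p=0$ or $q=0$.

If $q=0$, the square $(N,N-1)$ is monochrome and has weight $\chi_2$. Let $p=0\ne q$. For $\varepsilon=-1$ the weight is zero. For $\varepsilon=1$ it equals
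\[
\hbar(x+y)(\hbar-2x)+\hbar^2(\hbar-2y)\equiv0\pmod{\chi_2}.
\]

Both $p$ and $q$ are nonzero exactly when $\lambda_{N-1},\lambda_N\ne0$ and both pipes run straight through the first $N-2$ columns. This gives~\eqref{eq:sp}. If one of $\lambda_{N-1},\lambda_N$ is zero, both sides of~\eqref{eq:sp} vanish modulo $\chi_2$.
\end{proof}

\section{Pipe dream polynomials are equivariant classes}\label{sec:geom}

\subsection{The varieties $Y_\lambda$}
For $\varepsilon=1$, call a word $\lambda\in\CC^N$ \emph{admissible} if it has no zero letters. For $\varepsilon=-1$, call it admissible if it has at most one zero letter.

Let $\GL_N$ act on $V\times V\times\CC$ through the first two factors, and let $\CC^*$ scale the last two factors with weight $\hbar$. The coordinates $A_{ij}$, $B_{ij}$, and $s$ have weights $\xi_i+\xi_j$, $\hbar-\xi_i-\xi_j$, and $\hbar$. The function $M_{ij}$ has weight $\hbar+\xi_i-\xi_j$.

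\begin{definition}
For an admissible $\lambda$, let $Y^\circ_\lambda$ be the set of triples $(A,B,s)$ such that $s\ne0$ and $M$ is lower triangular, diagonalizable, and has diagonal $s\lambda$. Let $Y_\lambda$ be its closure, and put $E_\lambda=[Y_\lambda]$.
\end{definition}

The set $Y_\lambda^\circ$ is stable under $\mathbf B\times\CC^*$. It is closed in $\{s\ne0\}$, since diagonalizability with given eigenvalues is a closed condition. Put
\[
F_\lambda=\{(A,B)\mid AB=\diag(\lambda)\}.
\]
By Lemma~\ref{lem:blocks}, a point of $F_\lambda$ is block diagonal, with one block for each distinct letter $c$ of $\lambda$. For $c\ne0$, the block $A_c$ is any invertible matrix with $A_c^T=\varepsilon A_c$, and $B_c=cA_c^{-1}$. For $c=0$, both blocks are skew-symmetric of size one, so they vanish. Hence $F_\lambda$ is either empty, or smooth and irreducible.

The part of $Y^\circ_\lambda$ with $s=1$ is $U\cdot F_\lambda$. This is a homogeneous bundle with fiber $F_\lambda$ over the $U$-orbit of $\diag(\lambda)$. The dimension of this orbit is the number of pairs $i<j$ with $\lambda_i\ne\lambda_j$, so the bundle has dimension $d$. Scaling identifies $Y_\lambda^\circ$ with $(U\cdot F_\lambda)\times\CC^*$. Thus $Y^\circ_\lambda$ is empty, or smooth and irreducible of dimension $d+1$. In both cases $E_\lambda$ is homogeneous of degree $d$.

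\begin{theorem}\label{thm:EZ}
For every admissible word $\lambda$ we have $E_\lambda=Z_\lambda$.
\end{theorem}

\subsection{Recurrences for the classes}

\begin{proposition}\label{prop:Eex}
The classes $E_\lambda$ satisfy the relations of Proposition~\ref{prop:Zex}.
\end{proposition}

\begin{proof}
We may assume that $Y_\lambda\ne\varnothing$. Consider the $2\times2$ block of $M$ in rows and columns $i,i+1$. If $\lambda_i=\lambda_{i+1}$, this block is scalar on $Y_\lambda^\circ$, because $M$ is diagonalizable. So $Y_\lambda$ is stable under $P_i$, and (E4) applies.

Let $\lambda_i\ne\lambda_{i+1}$, and put $W=P_iY_\lambda$. At a point of $W$ with $s\ne0$, the block has distinct eigenvalues. Exactly one coset in $P_i/\mathbf B$ makes it lower triangular with these eigenvalues in the prescribed order. Hence $\dim W=d+2$, and $[W]=\partial_iE_\lambda$ by (E4).

We cut $W$ by the function $M_{i,i+1}$. Over $s\ne0$, its zero set is $Y^\circ_\lambda\cup Y^\circ_{s_i\lambda}$. The variety $W$ is smooth over $s\neq 0$, since $P_i\cdot F_\lambda$ is a homogeneous bundle with fiber $F_\lambda$. At a point of the zero set, the derivative of $M_{i,i+1}$ along the elementary matrix in position $(i,i+1)$ is $\pm s(\lambda_i-\lambda_{i+1})\ne0$. So the cut is transversal there.

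Over $s=0$ the matrix $M$ is nilpotent, so on the zero set it is strictly lower triangular. By Lemma~\ref{lem:dim}, this part has dimension at most $d$, and it contains no component of the divisor. Now~\eqref{eq:ex} for $E_\lambda$ follows from (E2).
\end{proof}

\begin{proposition}\label{prop:Esp}
For admissible $\lambda$, the classes $E_\lambda$ satisfy the congruences of Proposition~\ref{prop:Zsp}.
\end{proposition}

\begin{proof}
Write matrices in blocks of sizes $N-k$ and $k$, and let $O$ be the open set where the block $B_{22}$ is invertible. It contains a point fixed by the subtorus $\chi_k=0$: take $B_{N-k+1,N}=1$, and set all other independent coordinates to zero. By (E3), we can compute $E_\lambda$ modulo $\chi_k$ in $O$.

Every point of $O$ can be written uniquely as
\[
\begin{pmatrix}1&0\\C&1\end{pmatrix}\cdot
\left(\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},\begin{pmatrix}B_{11}&0\\0&B_{22}\end{pmatrix},s\right).
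\]
This gives torus-equivariant coordinates on $O$. Membership in $Y^\circ_\lambda$ does not depend on $C$. For $C=0$, the upper right block of $M$ is $A_{12}B_{22}$, and it vanishes only if $A_{12}=0$. Hence $Y^\circ_\lambda\cap O$ is given by the conditions
\[
A_{12}=0,\qquad (A_{11},B_{11},s)\in Y^\circ_{\lambda'},\qquad (A_{22},B_{22},s)\in Y^\circ_{\lambda''}.
\]

The last two conditions share only the coordinate $s$. Their intersection is transversal over $s\ne0$, because both varieties are smooth over $\CC^*$. The fibers of $Y_{\lambda'}$ and $Y_{\lambda''}$ over $s=0$ have codimension one in these varieties, so the intersection of the closures has no component over $s=0$. The linear condition $A_{12}=0$ has class $\prod_{j\le N-k<l}(\xi_j+\xi_l)$. It remains to apply (E2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:EZ}}
We use induction on $N$ and begin with three direct computations.
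\begin{itemize}
\item Let $N=1$ and $\varepsilon=1$. Then $Y_\lambda$ is the hypersurface $AB=s\lambda_1$, and $E_\lambda=\hbar=Z_\lambda$.
\item Let $N=1$ and $\varepsilon=-1$. Both polynomials equal $1$ if $\lambda_1=0$, and both vanish otherwise.
\item Let $N=2$ and $\varepsilon=-1$. Then $M$ is the scalar $-A_{12}B_{12}$. Both polynomials equal $\hbar$ if $\lambda_1=\lambda_2$, and both vanish otherwise.
\end{itemize}

In the remaining cases, consider the differences $\Delta_\lambda=E_\lambda-Z_\lambda$ for all admissible words of length $N$ at once. They are homogeneous of degree $d$.

Each $\Delta_\lambda$ is divisible by $\hbar$. Indeed, $\lambda$ has a nonzero letter. So the point $(0,0,1)$, which is fixed by the subtorus $\hbar=0$, does not lie in $Y_\lambda$, and $\hbar$ divides $E_\lambda$ by (E3). Also, every pipe dream with boundary $\lambda$ has a bump or a sink, so $\hbar$ divides $Z_\lambda$.

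By Propositions~\ref{prop:Zex} and~\ref{prop:Eex}, the $\Delta_\lambda$ satisfy~\eqref{eq:ex2}. Suppose that a form $\chi=\hbar-\xi_p-\xi_q$ divides all of them. Since $\chi$ is not proportional to $\hbar+\xi_i-\xi_{i+1}$, relation~\eqref{eq:ex2} shows that $\chi$ divides all $s_i\Delta_\lambda$. Thus $s_i\chi$ divides all $\Delta_\lambda$, and so does every form obtained from $\chi$ by permuting the variables.

Let $N\ge3$. By Propositions~\ref{prop:Zsp} and~\ref{prop:Esp} and the induction hypothesis, all $\Delta_\lambda$ are divisible by $\chi_2$, and also by $\chi_1$ if $\varepsilon=1$. Permuting the variables, we get $d$ distinct factors $\hbar-\xi_p-\xi_q$. Together with $\hbar$, these are $d+1$ pairwise nonproportional linear factors of a polynomial of degree $d$. Hence $\Delta_\lambda=0$.

Finally, let $N=2$ and $\varepsilon=1$. The same argument with $\chi_1$ shows that $\Delta_\lambda$ is a constant multiple of $\hbar(\hbar-2\xi_1)(\hbar-2\xi_2)$. To find the constant, set $\xi_1=\xi_2=0$. Then $Z_\lambda=\hbar^3$, and $E_\lambda$ can be computed near the fixed point $(1,0,0)$. If the leading minors of $A$ are nonzero, then $A=gA'g^T$ for a unique $g\in U$ and a unique invertible diagonal $A'$. Over this open set, $Y_\lambda$ is the graph
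\[
B=s\,g^{-T}(A')^{-1}\diag(\lambda)\,g^{-1}.
\]
It is cut out by three equations of weight $\hbar$. So $E_\lambda=\hbar^3$ at $\xi_1=\xi_2=0$, and the constant is zero.\qed

\section{Degeneration of the commuting variety}\label{sec:degen}

In this section $n=\lfloor N/2\rfloor$, and $N$ is even if $\varepsilon=1$. We call a pair $(A,B)$ \emph{generic} if $M$ is diagonalizable and has $n$ distinct nonzero eigenvalues, each of multiplicity two.

\subsection{Varieties attached to matchings}
For a matching $\pi$, let $L_\pi$ be the set of words $\mu\in\CC^N$ that represent $\pi$. Such a word is constant on each pair, takes distinct nonzero values on distinct pairs, and vanishes at the unmatched element. Thus $L_\pi$ is open in an $n$-dimensional vector space.

The union $F_\pi$ of the $F_\mu$ over $\mu\in L_\pi$ is the product of $L_\pi$ and the set of possible blocks of $A$. Let $K_\pi^\circ=U\cdot F_\pi$. This is the set of generic pairs for which $M$ is lower triangular with diagonal in $L_\pi$. It is smooth and irreducible of dimension $d+n$, and its projection to $L_\pi$ is a submersion. Let $K_\pi\subset V\times V$ be its closure.

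\begin{lemma}\label{lem:K}
We have $\hbar^n[K_\pi]=Z_\pi$.
\end{lemma}

\begin{proof}
Fix $\lambda\in L_\pi$. Cut $K_\pi\times\CC$ by the $n$ equations $M_{ii}=s\lambda_i$, where $i$ runs over the smaller elements of the pairs of $\pi$. Each equation has weight $\hbar$. Over $s\ne0$, the cut is transversal and equals $Y^\circ_\lambda$. Over $s=0$, it has dimension at most $d$ by Lemma~\ref{lem:dim}, whereas each of its components has dimension at least $d+1$. So $\hbar^n[K_\pi]=E_\lambda$, and Theorem~\ref{thm:EZ} applies.
\end{proof}

\subsection{The flat limit}
From now on, ``block'' refers to the decomposition of $\{1,\dots,N\}$ into $\{1,2\},\dots,\{2n-1,2n\}$ and, for odd $N$, the singleton $\{N\}$. Let $Q\subset\GL_N$ be the group of block lower triangular matrices. Let $J$ be block diagonal, with $2\times2$ blocks $\left(\begin{smallmatrix}0&1\\-\varepsilon&0\end{smallmatrix}\right)$ and with last block $(1)$ if $N$ is odd.

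The Lie algebra $\gf=\{X\mid X^TJ+JX=0\}$ is $\so_N$ for $\varepsilon=-1$ and $\spl_N$ for $\varepsilon=1$. The substitution
\[
X=AJ,\qquad Y=J^{-1}B
\]
identifies $\gf\times\gf$ with $V\times V$. The torus of Theorem~\ref{thm:main} then acts with the weights obtained by the specialization of $\xi_i$ and $\hbar$ in that theorem. The commuting variety $\Cc=\Cc(\gf)$ has dimension $d+n$ and is defined by
\begin{equation}\label{eq:comm}
M=J^{-1}M^TJ.
\end{equation}
For a diagonal $2\times2$ block $m$ of $M$, this equation says that
\begin{equation}\label{eq:diagblock}
m_{11}=m_{22}\quad(\varepsilon=-1),\qquad\qquad m\text{ is scalar}\quad(\varepsilon=1).
\end{equation}

Let $\gamma(t)\in\GL_N$ act as $t^{-k}$ on the $k$-th block, and let $\Cc_0$ be the flat limit of $\gamma(t)\cdot\Cc$ as $t\to0$. It has pure dimension $d+n$, and $[\Cc_0]=[\Cc]$ by (E1). For $k<l$, equation~\eqref{eq:comm} shows that on $\gamma(t)\cdot\Cc$ the block $(k,l)$ of $M$ equals $t^{2(l-k)}$ times a fixed linear function of the block $(l,k)$. Therefore $\Cc_0$ is a closed subscheme of the scheme
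\[
\Tc=\{(A,B)\mid M\text{ is block lower triangular, and its diagonal blocks satisfy~\eqref{eq:diagblock}}\}.
\]
Denote by $\Tc^\circ$ the set of generic pairs in $\Tc$.

\begin{lemma}\label{lem:small}
The set $\Tc^\circ$ is open in $\Tc$, and its complement has dimension less than $d+n$. For $\varepsilon=-1$, the nongeneric pairs with $M$ lower triangular also form a set of dimension less than $d+n$.
\end{lemma}

\begin{proof}
In all these cases the characteristic polynomial of $M$ has the form $t^{N-2n}f(t)^2$. The pair is generic exactly when $f$ has $n$ distinct nonzero roots. This follows from Lemma~\ref{lem:blocks} if $\varepsilon=-1$, and from~\eqref{eq:diagblock} if $\varepsilon=1$. The remaining polynomials $f$ form a closed set of dimension $n-1$. So it suffices to bound by $d$ the dimension for fixed $f$. When $M$ is lower triangular, this is Lemma~\ref{lem:dim}. It remains to consider $\Tc$ for $\varepsilon=-1$.

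Fix the conjugacy classes of the diagonal blocks of $M$; for fixed $f$ there are finitely many choices. Consider all pairs with $M$ block lower triangular and with diagonal blocks in these classes. They map to the product of the classes, and by $Q$-equivariance all fibers have the same dimension. A nonscalar class of $2\times2$ matrices is a surface, in which each of the equations $m_{11}=m_{22}$ and $m_{12}=0$ defines a curve. On a scalar class both equations hold. Hence replacing $m_{11}=m_{22}$ by $m_{12}=0$ in every block does not change the dimension, and Lemma~\ref{lem:dim} applies again.
\end{proof}

\begin{lemma}\label{lem:class}
The closure of $\Tc^\circ$, with its reduced structure, has pure dimension $d+n$. Its class is the right-hand side of the corresponding formula in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
If $\varepsilon=1$, then $\Tc^\circ=K^\circ_{\pi_0}$, and the claim is Lemma~\ref{lem:K}.

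Let $\varepsilon=-1$. Call two matchings equivalent if they differ by transpositions inside the blocks. The set $S=S(\pi)$ depends only on the equivalence class $\Pi$ of $\pi$. The generic pairs with $M$ block lower triangular form a disjoint union of the open and closed subsets
\[
W_\Pi^\circ=Q\cdot F_\pi,\qquad\pi\in\Pi.
\]
Here $\Pi$ records how the eigenvalues are distributed among the blocks.

Locally on $W^\circ_\Pi$, the roots of $f$ can be numbered holomorphically. This identifies $W^\circ_\Pi$ locally with the homogeneous bundle over $Q/Q_\mu$ with fiber $F_\pi$, where $Q_\mu$ is the centralizer of $\diag(\mu)$ for $\mu\in L_\pi$. So $W^\circ_\Pi$ is smooth and irreducible of dimension $d+n+|S|$. Let $W_\Pi$ be its closure.

On $W_\Pi^\circ$, the $2\times2$ diagonal block $m^{(k)}$ of $M$ is scalar for $k\notin S$ and has distinct eigenvalues for $k\in S$. We cut $W_\Pi$ in two ways:
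\begin{itemize}
\item by the functions $m^{(k)}_{12}$, $k\in S$, of weights $\hbar+2z_k$;
\item by the functions $m^{(k)}_{11}-m^{(k)}_{22}$, $k\in S$, of weight $\hbar$.
\end{itemize}
The group $Q$ moves the blocks independently within their conjugacy classes. On a class with distinct eigenvalues, both $m_{12}$ and $m_{11}-m_{22}$ have nonzero differentials along their zero sets. So both cuts are transversal in $W^\circ_\Pi$. By Lemma~\ref{lem:small}, neither has a component outside $W^\circ_\Pi$.

The first cut is $\bigcup_{\pi\in\Pi}K_\pi$, and the second is the closure of $\Tc^\circ\cap W^\circ_\Pi$. Hence, by (E2),
\[
\bigl[\,\overline{\Tc^\circ\cap W^\circ_\Pi}\,\bigr]=\hbar^{|S|}[W_\Pi]=\prod_{k\in S}\frac{\hbar}{\hbar+2z_k}\sum_{\pi\in\Pi}[K_\pi].
\]
It remains to sum over $\Pi$ and use Lemma~\ref{lem:K}.
\end{proof}

\begin{lemma}\label{lem:smooth}
The scheme $\Tc$ is smooth at every point of $\Tc^\circ$.
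\end{lemma}

\begin{proof}
By Lemma~\ref{lem:class}, it suffices to show that the differentials of the equations of $\Tc$ have rank at least $d-n$. Move the point, together with the equations, by an element of $Q$ so that $M=\diag(\mu)$. The equations are now the entries of $M$ above the blocks and certain linear forms in the diagonal blocks.

The action of $C\in\gl_N$ gives the variation $[C,\diag(\mu)]$ of $M$. Its entries are arbitrary in the positions $(i,j)$ with $\mu_i\ne\mu_j$, and vanish elsewhere. This gives one independent differential for each pair $i<j$ with $\mu_i\ne\mu_j$. If $i$ and $j$ lie in different blocks, the equation is $M_{ij}=0$. If they lie in the same block, then $\varepsilon=-1$, and we use the linear form of this block. That form is nonzero on the tangent space to the conjugacy class, as noted in the previous proof. We get $\binom N2-n$ independent differentials, which equals $d-n$ for $\varepsilon=-1$.

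For $\varepsilon=1$, the matrices $A$ and $B$ are block diagonal by Lemma~\ref{lem:blocks}. Varying the $k$-th diagonal block of $B$ changes only the $k$-th diagonal block of $M$. Since the block of $A$ is invertible, these variations span a three-dimensional space. It contains the scalar matrices, so it has dimension two modulo the scalars. This gives $2n$ more independent differentials, and $\binom N2+n=d-n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The scheme $\Cc_0\subset\Tc$ has pure dimension $d+n$. By Lemmas~\ref{lem:small}--\ref{lem:smooth}, each of its components is a component of $\overline{\Tc^\circ}$ and has multiplicity one. We show that every component of $\overline{\Tc^\circ}$ occurs.

The unipotent radical of $Q$ is connected and preserves $\Tc^\circ$, so it preserves each component. Hence each component contains a generic pair $p$ for which $M$ is block diagonal. By~\eqref{eq:diagblock}, this matrix $M$ satisfies~\eqref{eq:comm}. It also commutes with $\gamma(t)$, so $\gamma(t)^{-1}\cdot p\in\Cc$ for all $t\ne0$. Thus $p$ lies in every $\gamma(t)\cdot\Cc$, and therefore in $\Cc_0$.

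The scheme $\Tc$ is smooth at $p$, so only one of its components passes through $p$. This component must then be a component of $\Cc_0$. We conclude that
\[
[\Cc]=[\Cc_0]=[\,\overline{\Tc^\circ}\,],
\]
and the theorem follows from Lemma~\ref{lem:class}.\qed

\begin{thebibliography}{99}

\bibitem{AF} D.~Anderson and W.~Fulton, \emph{Equivariant cohomology in algebraic geometry}, Cambridge University Press, 2024.

\bibitem{BC} E.~Bagno and Y.~Cherniavsky, \emph{Congruence $B$-orbits and the Bruhat poset of involutions of the symmetric group}, Discrete Math. \textbf{312} (2012).

\bibitem{Che} Y.~Cherniavsky, \emph{On involutions of the symmetric group and congruence $B$-orbits of anti-symmetric matrices}, Internat. J. Algebra Comput. \textbf{21} (2011).

\bibitem{DFZJ} P.~Di Francesco and P.~Zinn-Justin, \emph{Inhomogeneous model of crossing loops and multidegrees of some algebraic varieties}, Comm. Math. Phys. \textbf{262} (2006), 459--487.

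\bibitem{GZJ} A.~Garbali and P.~Zinn-Justin, \emph{Shuffle algebras, lattice paths and the commuting scheme}, Contemp. Math. \textbf{780}, Amer. Math. Soc., 2022.

\bibitem{dGN} J.~de Gier and B.~Nienhuis, \emph{Brauer loops and the commuting variety}, J. Stat. Mech. (2005), P01006.

\bibitem{HMP} Z.~Hamaker, E.~Marberg, and B.~Pawlowski, \emph{Involution pipe dreams}, Canad. J. Math. \textbf{74} (2022).

\bibitem{Knu} A.~Knutson, \emph{Some schemes related to the commuting variety}, J. Algebraic Geom. \textbf{14} (2005), 283--294.

\bibitem{KZJ07} A.~Knutson and P.~Zinn-Justin, \emph{A scheme related to the Brauer loop model}, Adv. Math. \textbf{214} (2007), 40--77.

\bibitem{KZJ24} A.~Knutson and P.~Zinn-Justin, \emph{Generic pipe dreams, lower-upper varieties, and Schwartz--MacPherson classes}, preprint, 2024.

\bibitem{Kup} G.~Kuperberg, \emph{Symmetry classes of alternating-sign matrices under one roof}, Ann. of Math. \textbf{156} (2002), 835--866.

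\bibitem{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics \textbf{227}, Springer, 2005.

\bibitem{PZJ} A.~Ponsaing and P.~Zinn-Justin, \emph{Type $\widehat C$ Brauer loop schemes and loop model with boundaries}, Ann. Inst. Henri Poincar\'e D \textbf{3} (2016).

\bibitem{Ric} R.~W.~Richardson, \emph{Commuting varieties of semisimple Lie algebras and algebraic groups}, Compositio Math. \textbf{38} (1979), 311--327.

\bibitem{Skl} E.~K.~Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988), 2375--2389.

\end{thebibliography}

\end{document}
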